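\documentclass[11pt,leqno,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{dfn}{Definition}[section]

\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\con}[1]{\overline{#1}}

\allowdisplaybreaks

\begin{document}

\title{\bf The obstacle problem for the Willmore flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the Willmore flow of closed surfaces in $\R^3$ in the presence of a smooth obstacle.
We prove existence, uniqueness and regularity of the flow, and we show that its singularities
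are modelled on unconstrained Willmore surfaces. Spheres with energy at most $8\pi$ evolve for all
time with bounded curvature, and in a strictly star-shaped container they converge exponentially
to a round sphere. The threshold $8\pi$ is sharp.
\end{abstract}

\section{Introduction}

This paper is concerned with the gradient flow of the bending energy of a closed surface
which is not allowed to enter a rigid obstacle.

The simplest bending energy of a lipid bilayer membrane is the Willmore functional
\[
\W(f)=\frac14\int_\Sigma H^2\,d\sigma ,
\]
where $f:\Sigma\to\R^3$ is an immersion with mean curvature $H$ and area measure $\sigma$.
Its $L^2$ gradient flow was studied near spheres by Simonett \cite{Sim}, and in general by
Kuwert and Sch\"atzle \cite{KS1,KS2,KS3}. The latter proved that singularities are modelled on
Willmore surfaces, and that a sphere with energy at most $8\pi$ evolves for all time and converges to
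a round sphere.

Much less is known in the presence of obstacles. The linear stationary problem goes back to
Frehse \cite{F1,F2} and Caffarelli and Friedman \cite{CF}. Novaga and Okabe \cite{NO1,NO2} treated
the parabolic biharmonic equation, and proposed the extension to geometric flows, having in mind
membranes which meet obstacles. Such an extension has been obtained for the elastic flow of
curves which are graphs over an interval; we refer to \cite{M1,M2,OY} and to the survey \cite{Y}.
For surfaces, minimization problems with an obstacle or a container are considered in \cite{GO,MR,Po}.
We are not aware of any existence result for the Willmore flow with an obstacle, even for a short time.

We let $\Sigma$ be a closed, connected, oriented surface, and we let $\Omega\subset\R^3$ be an open set
with smooth boundary. The obstacle is $\R^3\setminus\con\Omega$. We denote by $d$ the signed distance
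from $\pd\Omega$, positive in $\Omega$, we set $n=\nabla d$, and we assume that, for some $d_0>0$,
\begin{align}\label{O-cond}
d \text{ is smooth in } \{|d|<d_0\}, \text{ with bounded derivatives of each order.}
\end{align}
This includes bounded containers, exteriors of bounded obstacles, slabs and tubes.
Let $g$, $\nu$, $A$ be the metric, the unit normal and the second fundamental form of an immersion $f$,
so that $\Delta_gf=H\nu$, and let $A^\circ$ be the tracefree part of $A$.
We consider the following problem, where $V=\ip{\pd_tf}{\nu}$:
\begin{align}\label{P}
\begin{cases}
V+\frac12\left(\Delta_gH+|A^\circ|^2H\right)=\ip{n\circ f}{\nu}\,\mu_t & \text{in}\quad \Sigma\times(0,T),\\
f(\Sigma,t)\subset\con\Omega & \text{for}\quad t\in[0,T),\\
\mu_t\ge0,\quad {\rm supp}\,\mu_t\subset\{f(\cdot,t)\in\pd\Omega\} & \text{for}\quad t\in(0,T),\\
f(\cdot,0)=f_0 .
\end{cases}\tag{P}
\end{align}
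The unknown measure $\mu_t$ is the contact force. We give \eqref{P} the following meaning.

\begin{dfn}\label{def-bal}
Let $f\in W^{2,4}(\Sigma;\R^3)$ be an immersion into $\con\Omega$ and let $V\in L^2(\Sigma)$.
The pair $(f,V)$ is balanced if there is a Radon measure $\mu\ge0$, supported in $f^{-1}(\pd\Omega)$,
such that
\begin{align}\label{bal}
\int_\Sigma V\ip{\nu}{\phi}\,d\sigma+\W'(f)\phi=\int_\Sigma\ip{n\circ f}{\phi}\,d\mu
\quad\text{for all}\quad \phi\in W^{2,4}(\Sigma;\R^3).
\end{align}
We call $f$ admissible if $(f,V)$ is balanced for some $V$, and an equilibrium if $(f,0)$ is balanced.
\end{dfn}

Every smooth immersion into $\con\Omega$ is admissible, whether or not it touches $\pd\Omega$,
since one can take $\mu=0$.

\begin{dfn}\label{def-sol}
$f$ is a solution of \eqref{P} on $[0,T)$ if
\begin{enumerate}
\item[{\rm (i)}] $f\in C([0,T);W^{2,4})\cap W^{1,2}_{loc}([0,T);L^2)$, each $f(t)$ is an immersion
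into $\con\Omega$, and $f(0)=f_0$,
\item[{\rm (ii)}] the pair $(f(t),\ip{\pd_tf(t)}{\nu(t)})$ is balanced for a.e. $t$.
\end{enumerate}
\end{dfn}

Our main results are the following two theorems. The convergence of surfaces is understood locally
in $W^{2,4}$, up to reparametrization (see Section \ref{S4}).

\begin{thm}\label{main-1}
Let $\Omega$ satisfy \eqref{O-cond}, and let $f_0$ be admissible. Then \eqref{P} has a solution $f$
on a maximal interval $[0,T)$, which is unique up to reparametrization and satisfies
\begin{align}\label{energy}
\W(f(t))+\int_0^t\!\!\int_\Sigma V^2\,d\sigma\,ds=\W(f_0).
\end{align}
For every $t$, the map $f(t)$ parametrizes a surface of class $C^2\cap W^{3,2}$. The quantities
$\|V\|_{L^2}$, $\|A\|_{L^\infty}$, $\|\nabla A\|_{L^2}$ and $\mu_t(\Sigma)$ are bounded on compact
subintervals of $[0,T)$. Moreover, one of the following holds{\rm :}
\begin{enumerate}
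\item[{\rm (i)}] $T=\infty$ and $\sup_{t\ge0}\|A(t)\|_{L^\infty}<\infty$.
\item[{\rm (ii)}] There are $t_j\to T$, $r_j\to0$ and $x_j\in\R^3$ such that $(f(t_j)-x_j)/r_j$
converges to a smooth, properly immersed surface without boundary which satisfies
\[
\Delta_gH+|A^\circ|^2H=0\quad\text{everywhere},\qquad 8\pi\le\int|A|^2\,d\sigma<\infty .
\]
The contact forces of the rescaled surfaces tend to zero on bounded sets.
\end{enumerate}
\end{thm}

\begin{thm}\label{main-2}
Assume in addition that $\Sigma$ is a sphere and $\W(f_0)\le8\pi$. Then
\[
T=\infty\qquad\text{and}\qquad \sup_{t\ge0}\|A(t)\|_{L^\infty}<\infty .
\]
Furthermore, the following properties hold{\rm :}
\begin{enumerate}
\item[{\rm (i)}] If $\Omega$ is bounded, every sequence $t_j\to\infty$ has a subsequence along which
$f(t_j)$ converges to an equilibrium.
\item[{\rm (ii)}] If $\Omega$ is bounded and strictly star-shaped, that is,
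\begin{align}\label{star}
\ip{x-x_*}{n(x)}<0\quad\text{on}\quad\pd\Omega\quad\text{for some}\quad x_*\in\R^3,
\end{align}
then $f(t)$ converges to a round sphere as $t\to\infty$. Up to reparametrization, the convergence is
exponential in $W^{2,p}$ for every $p<\infty$.
\end{enumerate}
\end{thm}

Thus the theorem of Kuwert and Sch\"atzle on global existence holds, with the same threshold, for
every obstacle satisfying \eqref{O-cond}. The constant $8\pi$ cannot be increased, and without
\eqref{star} the limits need not be round (see Remark \ref{rem-sharp}). We do not know whether the limit
in (i) is independent of the subsequence.

The analysis in \cite{KS1,KS2} rests on estimates for all the derivatives of the curvature.
These are not available here, because $\Delta_gH$ is only a measure. We estimate the velocity instead.
Comparing a solution with its time translates is a standard device for convex energies \cite{B}.
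In our case the dependence of the $L^2$ metric on the surface produces an error of critical order,
which turns out to be controlled by the dissipated energy (Lemma \ref{stab} and
Theorem \ref{apriori}). This reduces the study of singularities to a stationary problem.
In a blow-up the obstacle becomes a half-space or disappears, so that all contact forces point in the
same direction. The translation invariance of $\W$ then forces them to vanish (Theorem \ref{blow-up}).

Several ingredients are adapted from earlier work. We construct solutions by a time discretization,
as in \cite{NO1}, although our scheme is only semi-implicit. The spatial regularity follows the
methods of \cite{F1,F2,CF}. Noncompact blow-ups of small energy are excluded as in \cite{KS3}, and the
use of a \L ojasiewicz inequality to exclude compact ones comes from \cite{CFS}.

The plan of the paper is the following: in Section \ref{S2} we study the discrete scheme; in
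Section \ref{S3} we obtain local existence, uniqueness and regularity for \eqref{P}; in Section \ref{S4}
we analyze the singularities and prove Theorems \ref{main-1} and \ref{main-2}.

\subsection{Notation}

We write $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ for the norms of $L^p$ and $W^{k,p}$. We denote by $B_r$ the
discs in $\R^2$, by $\bB_r$ the balls in $\R^3$, and by $U_r(p)$ the geodesic discs in $(\Sigma,g)$.

If $f,V,\mu$ satisfy \eqref{bal} in $\Omega$, then $\lambda f,\lambda^{-3}V,\lambda^{-1}\mu$ satisfy it in
$\lambda\Omega$, and time scales as $\lambda^4$. After a dilation we may assume that
\begin{align}\label{normal}
d_0\ge10,\qquad |\nabla^2d|+|\nabla^3d|\le10^{-2}\quad\text{in}\quad\{|d|<10\}.
\end{align}
This condition is preserved by rigid motions and by dilations with $\lambda\ge1$.

The first variation of $\W$ at a $W^{2,4}$ immersion is
\begin{align}\label{var-1}
\W'(f)\phi=\int_\Sigma\Big[\frac12H\ip{\nu}{\Delta_g\phi}
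-H\Big(A^{ij}-\frac14Hg^{ij}\Big)\ip{\pd_if}{\pd_j\phi}\Big]d\sigma .
\end{align}
Hence \eqref{bal} extends to $\phi\in W^{2,2}$, and it is invariant under $W^{2,4}$ diffeomorphisms
of $\Sigma$. If $f\in W^{3,2}$, approximation by smooth maps gives
\begin{align}\label{var-2}
\W'(f)\phi=\frac12\int_\Sigma\Big[-g\big(\nabla H,\nabla\ip{\nu}{\phi}\big)
+|A^\circ|^2H\ip{\nu}{\phi}\Big]d\sigma .
\end{align}
Notice that $n\circ f=\pm\nu$ on the contact set, since $d\circ f$ is minimal there.

We shall represent surfaces as graphs
\[
f_u(x)=\Xi(x,u(x)),\qquad \Xi(x,z)=f_*(x)+zN(x),\qquad x\in M,\quad |z|\le\delta ,
\]
where $f_*$ and $N$ are smooth, $|N|=1$, and $\Xi$ is a local diffeomorphism. We orient the graphs so that
$\ip{N}{\nu}>0$. The surface $M$ carries a fixed smooth metric, with measure $dx$ and connection $\nabla$.
The constraint will be described by
\[
K:=\{u\in W^{2,2}(M):\ \psi_-\le u\le\psi_+\},
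\]
with smooth functions $\psi_-<\psi_+$. We use two kinds of charts.

In a \emph{global chart}, $M=\Sigma$, and for $|z|\le\delta$ we require that $\Xi(x,z)\in\Omega$ if and
only if $\psi_-<z<\psi_+$, that $\Xi(x,z)\in\pd\Omega$ if and only if $z=\psi_\mp$, and that
$\pm\ip{n}{N}>0$ at these boundary points.

In a \emph{flat chart}, $M=B_1$, the map $\Xi$ is a system of Cartesian coordinates, and we consider graphs with
$|u|,|\nabla u|\le1/2$. If one of the graphs under consideration touches $\pd\Omega$, then, by
\eqref{normal} and up to a reflection, $\Omega$ coincides in $B_1\times[-3,3]$ with $\{z>\psi_-\}$, where
$\|\psi_-\|_{C^3}$ is bounded by an absolute constant. In this case we set $\psi_+=10$. If there is no contact we set
$\psi_\pm=\pm10$. The constants in flat charts do not depend on $\Omega$.

In a chart we write $d\sigma=J\,dx$, $m(u)=J\ip{N}{\nu}^2$, and
\[
E(u):=\W(f_u)=\frac12\int_M\big(L_uu+b(x,u,\nabla u)\big)^2dx,\qquad
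L_w:=a^{ij}(x,w,\nabla w)\nabla_{ij},
\]
where $a^{ij}=\sqrt{J/2}\,\ip{N}{\nu}g^{ij}$. The coefficients $a$, $b$, $m$ are smooth functions of
$(x,u,\nabla u)$, the matrix $a$ is positive definite, and $m>0$. Integrating the term $bL_u\vp$ by parts, we
find $E'(u)\vp=\mB(u;u,\vp)$ for compactly supported $\vp$, where
\begin{align}\label{def-B}
\mB(w;u,\vp):=\int_M\big[L_wu\,L_w\vp+F[w]\cdot(\vp,\nabla\vp)\big]dx .
\end{align}
Here $F[w]$ is a polynomial of degree at most two in $\nabla^2w$, with coefficients depending smoothly on
$(x,w,\nabla w)$. For $u\in K\cap W^{2,4}$ and $v\in L^2$, the counterpart of \eqref{bal} is
\begin{align}\label{VI}
\int_Mm(u)v\vp\,dx+E'(u)\vp\ge0\quad\text{whenever}\quad u+\vp\in K,\ \ {\rm supp}\,\vp\Subset M .
\end{align}

Finally we introduce the scheme. We fix a global chart, a time step $\tau>0$ and $u_0\in K$. Given
$u_{i-1}\in W^{2,4}$ with $|u_{i-1}|\le\delta$, we let $u_i$ be the solution of
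\begin{align}\label{Mi}
\min_{u\in K}\int_\Sigma\Big[\frac12(L_{u_{i-1}}u)^2+F[u_{i-1}]\cdot(u,\nabla u)
+\frac{m(u_{i-1})}{2\tau}(u-u_{i-1})^2\Big]dx,\tag{$M_i$}
\end{align}
and we set $v_i:=(u_i-u_{i-1})/\tau$ for $i\ge1$.

\section{Existence and regularity of minimizers of \eqref{Mi}}\label{S2}

We first collect some inequalities. Let $w$, $w_1$, $w_2$ range in a bounded subset of $W^{2,4}$. The
coefficients of $L_w$ are then uniformly H\"older continuous, so that, for compactly supported $\xi$,
\begin{gather}
\|\xi\|_{2,2}\le C(\|L_w\xi\|_2+\|\xi\|_2),\label{ell}\\
\|\xi\|_4\le C\|\xi\|_{2,2}^{1/4}\|\xi\|_2^{3/4},\qquad
\|\xi\|_\infty\le C\|\xi\|_{1,4}\le C\|\xi\|_{2,2}^{3/4}\|\xi\|_2^{1/4}.\label{GN}
\end{gather}
Setting $\zeta=w_1-w_2$ and $\omega=1+|\nabla^2w_1|+|\nabla^2w_2|$, we also have
\begin{align}\label{Lip}
\begin{split}
|a(w_1)-a(w_2)|+|m(w_1)-m(w_2)|&\le C(|\zeta|+|\nabla\zeta|),\\
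|F[w_1]-F[w_2]|&\le C\omega|\nabla^2\zeta|+C\omega^2(|\zeta|+|\nabla\zeta|).
\end{split}
\end{align}

The next lemma adapts the difference quotient argument of \cite{F1} to coefficients in $W^{1,4}$.

\begin{lem}\label{H3}
Let $u\in K$, and assume that $\|w\|_{2,4}+\|u\|_{2,2}+\|G\|_2\le\Lambda$ and
\[
\int_M\big[L_wu\,L_w\vp+G\cdot(\vp,\nabla\vp)\big]dx\ge0
\quad\text{whenever}\quad u+\vp\in K,\ \ {\rm supp}\,\vp\Subset M .
\]
Then $\|u\|_{W^{3,2}(M')}\le C$ for $M'\Subset M$, where $C$ depends on $\Lambda$, $M'$ and the chart.
In a global chart one can take $M'=\Sigma$.
\end{lem}

\begin{proof}
The function $u$ is bounded in $C^{0,1/2}$. Hence, on a coordinate disc of controlled size, it stays away from one
of the two obstacles, say $\psi_+$. Put $q=u-\psi_-\ge0$. Since $a\in W^{1,4}$, the terms
containing $\psi_-$ or Christoffel symbols can be included in $G$, after an integration by parts.
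In coordinates we thus have
\begin{align}\label{H3-1}
\int\big[a^{ij}a^{kl}\pd_{ij}q\,\pd_{kl}\vp+G\cdot(\vp,\nabla\vp)\big]dx\ge0
\end{align}
whenever $\vp$ has compact support and $q+\ve\vp\ge0$ for some $\ve>0$.

Let $0\le\eta\le1$ be a cut-off function, and let $\delta_hq=q(\cdot+h)-q$ for small $h\in\R^2$. The function
$\vp=-\delta_{-h}(\eta^4\delta_hq)$ satisfies $\vp\ge-2q$, so that \eqref{H3-1} gives
\[
\int\delta_h(a^{ij}a^{kl}\pd_{ij}q)\,\pd_{kl}(\eta^4\delta_hq)\,dx\le C|h|\,\|\eta^4\delta_hq\|_{2,2}.
\]
We expand the left-hand side, we use $\|\delta_hq\|_{1,2}\le C|h|$, and we apply \eqref{ell} with
coefficients $a(\cdot+h)$ to $\eta^2\delta_hq$. By Young's inequality we get
\begin{align}\label{H3-2}
\|\eta^2\delta_h\nabla^2q\|_2\le C|h|+C\big\||\delta_ha|\,|\nabla^2q|\big\|_{L^2({\rm supp}\,\eta)}.
\end{align}
Now $\|\delta_ha\|_p\le C|h|^{1/2+2/p}$ for $4\le p\le\infty$. We use \eqref{H3-2} three times, on
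decreasing discs. With $p=\infty$ the right-hand side is at most $C|h|^{1/2}$, so that
$\nabla^2q\in W^{1/3,2}\subset L^3$. With $p=6$ it is then at most $C|h|^{5/6}$, so that
$\nabla^2q\in W^{1/2,2}\subset L^4$. With $p=4$ it is at most $C|h|$, and the assertion follows.
\end{proof}

We can now show that the scheme is well defined on a time interval independent of $\tau$.

\begin{thm}{\bf (Existence of minimizers)}\label{scheme}
In a global chart, let $(u_0,v_0)$ satisfy \eqref{VI}, with $|u_0|\le\delta/2$ and
$\|u_0\|_{2,4}+\|v_0\|_2\le\Lambda$. There are $T_0>0$ and $C$, depending only on $\Lambda$ and on the chart,
such that for $i\tau\le T_0$ the problem \eqref{Mi} has a unique solution, and
\begin{align}\label{scheme-est}
|u_i|\le\frac{3\delta}{4},\qquad \|u_i\|_{3,2}+\|v_i\|_2\le C .
\end{align}
\end{thm}

\begin{proof}
Let $\mathcal U$ be a closed ball of $W^{2,4}$ centered at $u_0$, with a fixed radius so small that
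$|w|\le3\delta/4$ for $w\in\mathcal U$. The constants below depend only on $\Lambda$ and on the chart.
We put $u_{-1}=u_0$, $m_i=m(u_i)$, and
\[
y_i=\int_\Sigma m_{i-1}v_i^2\,dx,\qquad \tilde v_i=\frac{u_i-u_{i-1}}{\tau}\qquad(i\ge0).
\]
Thus $\tilde v_0=0$, and $\tilde v_i=v_i$ for $i\ge1$. By Lemma \ref{H3} we have $\|u_0\|_{3,2}\le C$.

Assume that $u_0,\dots,u_{i-1}\in\mathcal U$. By \eqref{ell}, the functional in \eqref{Mi} is strictly
convex and coercive on $W^{2,2}$. It has a unique minimizer $u_i$, which satisfies
\begin{align}\label{VIi}
\int_\Sigma m_{i-1}v_i\vp\,dx+\mB(u_{i-1};u_i,\vp)\ge0\quad\text{whenever}\quad u_i+\vp\in K .
\end{align}
By assumption this also holds for $i=0$. We test \eqref{VIi} with $u_{i-1}-u_i$, and the
inequality of the previous step with $u_i-u_{i-1}$. Adding, we obtain
\begin{align}\label{sum}
\int_\Sigma(m_{i-1}v_i-m_{i-2}v_{i-1})v_i\,dx+\mB(u_{i-1};u_i,v_i)-\mB(u_{i-2};u_{i-1},v_i)\le0 .
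\end{align}
By \eqref{ell}--\eqref{Lip}, there is $c>0$ such that the difference of the last two terms is at least
\begin{align*}
&\tau\|L_{u_{i-1}}v_i\|_2^2-C\tau\big(\|\tilde v_{i-1}\|_{1,4}\|v_i\|_{2,2}
+\|\tilde v_{i-1}\|_{2,2}\|v_i\|_{1,4}\big)\\
&\qquad\ge2c\tau\|v_i\|_{2,2}^2-c\tau\|\tilde v_{i-1}\|_{2,2}^2-C\tau(y_i+y_{i-1}).
\end{align*}
No bound on $u_i$ is used here. The first term in \eqref{sum} is at least
\[
\frac12(y_i-y_{i-1})+\int_\Sigma(m_{i-1}-m_{i-2})\,v_{i-1}\Big(v_i-\frac12v_{i-1}\Big)dx .
\]
The last integral vanishes for $i=1$. For $i\ge2$, by \eqref{GN} and \eqref{Lip}, its modulus is at most
\[
C\tau\|v_{i-1}\|_{2,2}\|v_{i-1}\|_2(\|v_i\|_2+\|v_{i-1}\|_2)
\le c\tau\|v_{i-1}\|_{2,2}^2+C\tau y_{i-1}(y_i+y_{i-1}).
\]
Therefore $Y_i:=y_i+4c\tau\|\tilde v_i\|_{2,2}^2$ satisfies
\[
Y_i-Y_{i-1}\le C_0\tau(1+Y_{i-1})(Y_i+Y_{i-1}).
\]
Put $\kappa=C_0(1+2y_0)$ and take $T_0\le1/(8\kappa)$. As long as $Y_{k-1}\le2y_0$, we get
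$Y_k\le e^{4\kappa\tau}Y_{k-1}$. By induction, $Y_k\le e^{4\kappa k\tau}y_0\le2y_0$ for $k\le i$, provided that
$i\tau\le T_0$. In particular $\|v_k\|_2\le C$ and $\|u_i-u_{i-1}\|_{2,2}^2\le C\tau$. Lemma \ref{H3}, applied
to \eqref{VIi}, now gives $\|u_i\|_{3,2}\le C$. Since $\|u_i-u_0\|_2\le CT_0$, interpolation shows that
$u_i\in\mathcal U$ if $T_0$ is small. This closes the induction.
\end{proof}

\section{Existence and regularity of solutions to problem \eqref{P}}\label{S3}

We begin by relating \eqref{bal} to \eqref{VI}.

\begin{lem}\label{chart}
Let $f_0:\Sigma\to\con\Omega$ be a $C^1$ immersion. There is a global chart in which every $f$ in a $C^1$
neighborhood of $f_0$ has the form $f=f_u\circ\Phi$, where $\Phi$ is a diffeomorphism, $|u|\le\delta/2$ and
$|\nabla u|\le C$. The pair $(\Phi(p),u(\Phi(p)))$ is locally a smooth function of $f(p)$.
\end{lem}

\begin{proof}
Choose a smooth unit field $N$ with $\ip{N}{\nu_0}>1/2$. Then $|\ip{n\circ f_0}{N}|>1/2$ in a small
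neighborhood $U$ of the contact set. We fix a small $\delta$, and then a smooth $f_*$ sufficiently close to $f_0$
in $C^1$. The map $\Xi$ is then a local diffeomorphism for $|z|\le2\delta$. In this range
$|\pd_z(d\circ\Xi)|\ge1/4$ over $U$, and $d\circ\Xi>0$ outside a compact subset of $U$.
Applying to $f(p)$ the local inverse of $\Xi$ near $(p,0)$, we get the representation of $f$, with $\Phi$
close to the identity in $C^1$.

Over the part of $U$ where $\pd_z(d\circ\Xi)>0$, the zero set of $d\circ\Xi$ in $\{|z|<2\delta\}$ is the graph
of a smooth function $\psi$ on an open set. We have $\psi\le\delta/2$, because $f_0(\Sigma)\subset\con\Omega$.
Let $\chi$ be smooth and nondecreasing, with $\chi(z)=z$ for $z\ge-5\delta/4$ and $\chi(z)=-3\delta/2$ for
$z\le-7\delta/4$. We let $\psi_-$ be $\chi(\psi)$, extended by $-3\delta/2$, and we define $\psi_+$
symmetrically. At each point either $\psi_-=-3\delta/2$ or $\psi_+=3\delta/2$, so that $\psi_-<\psi_+$.
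\end{proof}

\begin{lem}\label{dict}
The following properties hold{\rm :}
\begin{enumerate}
\item[{\rm (a)}] If a balanced pair is represented in a chart by $u$, with $V=\ip{N}{\nu}v$, then $(u,v)$
satisfies \eqref{VI}. In a global chart, with $|u|\le\delta$, the converse is also true.
\item[{\rm (b)}] Let $f$ be as in Definition \ref{def-sol}\,{\rm (i)}, and let it be represented in a chart,
continuously on a compact interval $I$, by $u(t)$. Then $u\in C(I;W^{2,4})\cap W^{1,2}(I;L^2)$. Whenever $f$ is
differentiable in $L^2$, so is $u$, and $\ip{\pd_tf}{\nu}=\ip{N}{\nu}\pd_tu$ at corresponding points.
\item[{\rm (c)}] If $(f_j,V_j)$ are balanced, $f_j$ converges in $W^{2,4}$ to an immersion $f$, and
$V_j\rightharpoonup V$ in $L^2$, then $(f,V)$ is balanced.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We take $\phi=\vp N$ in \eqref{bal}, and we observe that $\ip{n}{N}\vp\ge0$ on the contact set.
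Conversely, \eqref{VI} implies that $u\in W^{3,2}$, by Lemma \ref{H3}. It also implies that the left-hand side of
\eqref{VI} equals $\int\ip{n}{N}\vp\,d\mu$, with $\mu\ge0$ supported in the disjoint compact sets
$\{u=\psi_\pm\}$. Thus \eqref{bal} holds for $\phi=\vp N$. By \eqref{var-2}, both sides of \eqref{bal}
depend only on $\ip{\nu}{\phi}$. Choosing $\vp=\ip{\nu}{\phi}/\ip{\nu}{N}\in W^{2,2}$, we get
\eqref{bal} for every $\phi$.

(b) Write $f=\Xi(\Phi,h)$, where $h=u\circ\Phi$. The maps $\Phi$ and $h$ have the regularity of $f$, and
inversion and composition are continuous on $W^{2,4}$ diffeomorphisms. Moreover
\[
u(\Phi(p,t),s)-u(\Phi(p,t),t)=h(p,s)-h(p,t)-\big[u(\Phi(p,s),s)-u(\Phi(p,t),s)\big].
\]
Hence $\|u(s)-u(t)\|_2\le C\|f(s)-f(t)\|_2$ for $s$ close to $t$. Dividing by $s-t$ and using the continuity of
$\nabla u$, we get $\pd_tu\circ\Phi=\pd_th-\nabla u\cdot\pd_t\Phi$. This says that
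$\pd_tf-(\pd_tu\,N)\circ\Phi$ is tangent to the surface.

(c) Let $X$ be a smooth vector field equal to $n$ on $\pd\Omega$. Taking $\phi=X\circ f_j$ we see that
$\mu_j(\Sigma)$ is bounded. Any weak limit of $\mu_j$ is supported in $f^{-1}(\pd\Omega)$, and we can
pass to the limit in \eqref{bal}.
\end{proof}

Next we study the regularity of balanced pairs. In isothermal coordinates this reduces to the
potential theoretic argument of \cite{CF}.

\begin{thm}\label{reg}
Let a part of a balanced pair be represented in a flat chart by $u$, with
$\|u\|_{2,4}+\|V\|_{L^2(B_1)}\le\Lambda$. Then $u\in C^2(B_1)$, and
\[
\|u\|_{W^{3,2}(B_{1/2})}+\|u\|_{C^2(B_{1/2})}+\mu(B_{1/2})\le C(\Lambda).
\]
If $V=0$ and $\mu=0$ in $B_1$, then $u$ is smooth.
\end{thm}

\begin{proof}
The interior $W^{3,2}$ bound follows from Lemmas \ref{H3} and \ref{dict}. The bound on $\mu$ follows by
testing \eqref{bal} with a cut-off function times $N$. All the statements below are local, with bounds depending only on
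$\Lambda$.

Since $g\in C^{0,1/2}$, on discs of controlled size there are isothermal coordinates of class $C^{1,1/2}$
(see \cite{Ch}). They are harmonic for the metric $g\in W^{2,2}$, so that they belong to $W^{2,4}$, and then to
$W^{3,2}$. In these coordinates $f\in W^{3,2}$, and
\[
\Delta f=H\xi,\qquad \xi:=\pd_1f\times\pd_2f=|\xi|\nu\in W^{2,2},\qquad |\xi|\ge c>0 .
\]
We have $n\circ f=\nu$ on the contact set, and \eqref{var-2} gives
\begin{align}\label{eq-H}
\Delta H=2\mu-|\xi|\big(2V+|A^\circ|^2H\big).
\end{align}
The last term is in $L^2$ and $H\in W^{1,2}$. Hence $\mu\in W^{-1,2}$, and $\mu$ has no atoms.
By the product rule,
\[
\Delta^2f-2\xi\mu\in L^{3/2}.
\]
We restrict $\mu$ to a coordinate disc $B$, and we let $\Gamma=\frac1{8\pi}|x|^2\log|x|$. Then
$f-\Gamma*(2\xi\mu)\in W^{4,3/2}\subset C^2$ inside $B$. The tracefree part of $\nabla^2\Gamma$ is bounded, and
continuous outside the origin. Its convolution with a finite measure without atoms is therefore bounded and
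continuous. Together with \eqref{eq-H}, this gives
\begin{align}\label{split}
\pd_{ij}f=\frac12H\xi\,\delta_{ij}+S_{ij},\qquad H=H_0-P,\qquad
P(x):=\frac1\pi\int_B\log\frac1{|x-y|}\,d\mu(y),
\end{align}
where $S$ and $H_0$ are bounded and continuous. It remains to show that the same is true of $P$.

We may assume that $\mu\neq0$. The function $q=d\circ f\ge0$ vanishes on ${\rm supp}\,\mu$, and by \eqref{split}
\[
\nabla^2q=S_1-\beta P\,I,
\]
where $S_1$ and $\beta=\frac12\ip{n\circ f}{\xi}$ are bounded and continuous, and $\beta\ge c/2$ on
${\rm supp}\,\mu$. Let $x_0\in B\cap{\rm supp}\,\mu$. If $P(x_0)=\infty$, the lower semicontinuity of $P$ gives
$\Delta q\le-1$ near the minimum point $x_0$, which is impossible. Hence $P(x_0)<\infty$. Since $P$ is
superharmonic, $x_0$ is a Lebesgue point of $P$, and so of $\nabla^2q$. By the Poincar\'e inequality and the
embedding $W^{2,1}\subset C^0$, the function $q$ has a second order Taylor expansion at $x_0$, with Hessian
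$S_1(x_0)-\beta(x_0)P(x_0)I$. This matrix is nonnegative. It is also singular, because $\mu$ has no atoms and
thus $x_0$ is not an isolated zero of $q$. We conclude that
\[
P=\lambda_{\min}(S_1)/\beta\quad\text{on}\quad B\cap{\rm supp}\,\mu .
\]
Let $B'\Subset B$, and write $P=P_1+P_2$, where $P_1$ is the potential of the restriction of $\mu$ to
$\con{B'}$. Both $P_1$ and $P_2$ are lower semicontinuous and bounded below in $B$. Hence the restriction of $P_1$ to
$\con{B'}\cap{\rm supp}\,\mu$ is bounded and continuous. A logarithmic potential which is continuous and bounded
above on the support of its measure is continuous in the plane, with the same upper bound
\cite[Section 3.1]{Ra}. Since $P_2$ is harmonic in $B'$, we obtain the $C^2$ estimate for $f$, and then for $u$.

Finally, let $V=0$ and $\mu=0$. In the flat chart $\Delta_gH=-|A^\circ|^2H\in L^p$ for all $p<\infty$, so that
$H\in C^{1,\alpha}$. The Schauder estimates, applied alternately to the mean curvature equation for $u$ and to
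the equation for $H$, show that $u$ is smooth.
\end{proof}

The following estimate gives both uniqueness and the local bound on the velocity. It is essential that the
weight $\eta^4$ appears in the last term of \eqref{stab-est}.

\begin{lem}\label{stab}
In a chart, let $u_1,u_2\in C(I;W^{2,4})\cap W^{1,2}(I;L^2)$. Assume that $\|u_k(t)\|_{2,4}\le\Lambda$ and that
$(u_k,\pd_tu_k)$ satisfies \eqref{VI} for a.e. $t$. Let $z=u_1-u_2$ and $\eta\in C^\infty_c(M)$, with
$0\le\eta\le1$. Then
\begin{align}\label{stab-est}
\frac{d}{dt}\int_Mm(u_1)\eta^8z^2\,dx\le C\|z\|_2^2
+C\big(\|\pd_tu_1\|_2^2+\|\pd_tu_2\|_2^2\big)\|\eta^4z\|_2^2 ,
\end{align}
the integral being absolutely continuous in $t$. The constant depends on $\Lambda$, $\eta$ and the chart.
\end{lem}

\begin{proof}
We set
\[
\xi=\eta^4z,\qquad \vp=\eta^8z,\qquad X=\|\eta^4\nabla^2z\|_2+\|z\|_2,\qquad Y=\eta^3|\nabla z|+\eta|z|,
\]
and $\omega=1+|\nabla^2u_1|+|\nabla^2u_2|$. An integration by parts gives $\|\eta^2\nabla z\|_2^2\le CX\|z\|_2$.
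Applying the embedding $W^{1,1}\subset L^2$ to $\eta^6|\nabla z|^2$ and to $\eta^2z^2$, we deduce that
\begin{align}\label{Y}
\|Y\|_4\le CX^{3/4}\|z\|_2^{1/4},\qquad \|\xi\|_{2,2}+\|\eta^3z\|_\infty\le CX .
\end{align}
We also have the pointwise bounds
\[
|\vp|+|\nabla\vp|+|\nabla^2\vp-\eta^8\nabla^2z|\le C\eta^4Y,\qquad |\nabla^2\xi-\eta^4\nabla^2z|\le CY .
\]
Hence \eqref{def-B} and \eqref{Lip} yield
\[
\big(E'(u_1)-E'(u_2)\big)\vp\ge\|\eta^4L_{u_1}z\|_2^2
-C\int_M\big(\omega Y\eta^4|\nabla^2z|+\omega^2Y^2\big)dx .
\]
The last integral is at most $C(X\|Y\|_4+\|Y\|_4^2)$. Using \eqref{ell} for $\xi$, \eqref{Y} and Young's
inequality, we obtain
\begin{align}\label{convex}
\big(E'(u_1)-E'(u_2)\big)\vp\ge cX^2-C\|z\|_2^2 .
\end{align}

The functions $u_1-\vp$ and $u_2+\vp$ belong to $K$. Adding the two inequalities \eqref{VI}, we get
\begin{align}\label{stab-1}
\int_Mm(u_1)\xi\,\pd_t\xi\,dx+\int_M\big(m(u_1)-m(u_2)\big)\pd_tu_2\,\eta^4\xi\,dx+cX^2\le C\|z\|_2^2 .
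\end{align}
Let $m_u$ and $m_p$ denote the derivatives of $m$ with respect to $u$ and $\nabla u$, evaluated at $u_1$.
Mollifying in time and integrating by parts in space, we find
\[
\frac{d}{dt}\int_Mm(u_1)\xi^2dx=2\int_Mm(u_1)\xi\,\pd_t\xi\,dx
+\int_M\pd_tu_1\big(m_u\xi^2-{\rm div}(m_p\xi^2)\big)dx .
\]
The last integral and the second integral in \eqref{stab-1} are both bounded in modulus by
\[
C\big(\|\pd_tu_1\|_2+\|\pd_tu_2\|_2\big)\,\big\|\omega\xi^2+|\xi||\nabla\xi|+\eta^3|z||\xi|\big\|_2 .
\]
By \eqref{GN} and \eqref{Y}, the last norm is at most
\[
C\|\xi\|_4\|\xi\|_{1,4}+\|\eta^3z\|_\infty\|\xi\|_2\le CX\|\xi\|_2 .
\]
Absorbing $X$ by Young's inequality, we obtain \eqref{stab-est}.
\end{proof}

\begin{thm}\label{local}
Let $f_0$ be admissible. Then \eqref{P} has a solution on some interval $[0,T_1]$, which is Lipschitz continuous
in $L^2$ and satisfies \eqref{energy}. If $f_0$ is represented by $(u_0,v_0)$ as in Theorem \ref{scheme}, then
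$T_1$ depends only on $\Lambda$ and on the chart. Two solutions with the same initial datum differ, at each time
at which both exist, by a $W^{2,4}$ diffeomorphism of $\Sigma$.
\end{thm}

\begin{proof}
By Lemmas \ref{chart} and \ref{dict} we have $f_0=f_{u_0}\circ\Phi$, with $(u_0,v_0)$ as in
Theorem \ref{scheme}. Let $T_1=T_0/2$. By \eqref{scheme-est}, the piecewise linear interpolations of $\{u_i\}$ are
bounded in $L^\infty(0,T_1;W^{3,2})\cap W^{1,\infty}(0,T_1;L^2)$. Along a sequence $\tau\to0$ they converge in
$C([0,T_1];W^{2,4})$ to a function $u$, and their time derivatives converge weakly in $L^2$. The piecewise
constant interpolations of $\{u_i\}$ and $\{u_{i-1}\}$ have the same limit, uniformly in $W^{2,4}$.

Take $\vp=w-u_i$ in \eqref{VIi}, with $w\in K$, multiply by a nonnegative function of time, integrate and let
$\tau\to0$. Since $K$ is separable, $(u,\pd_tu)$ satisfies \eqref{VI} for a.e. $t$. By Lemma \ref{dict},
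$f(t)=f_{u(t)}\circ\Phi$ is a solution.

The inequality \eqref{convex} holds for any two functions in a bounded subset of $W^{2,4}$. With $\eta=1$ it
shows that $E+C\|\cdot\|_2^2$ is convex on $\mathcal U$. Hence, for a.e. $t$ and every $s$,
\[
E(u(s))-E(u(t))\ge-\int_\Sigma m(u(t))\,\pd_tu(t)\,\big(u(s)-u(t)\big)\,dx-C|s-t|^2 .
\]
It follows that $E(u(t))$ is Lipschitz continuous. Letting $s\to t$ from both sides, we find that its derivative is
$-\int m(u)(\pd_tu)^2dx=-\int V^2d\sigma$. This proves \eqref{energy}.

Consider now two solutions, and the set of times at which they differ by a diffeomorphism. This set is closed.
Indeed the diffeomorphisms are uniformly bi-Lipschitz on compact time intervals, and a homeomorphism relating two $W^{2,4}$
immersions is a $W^{2,4}$ diffeomorphism. After any time in the set, the two solutions are represented for a short
while in the same global chart, with the same initial value. They agree there by Lemma \ref{stab}, with $\eta=1$,
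and Gronwall's lemma.
\end{proof}

Let $T$ be the supremum of the existence times of solutions which are Lipschitz continuous in $L^2$. Gluing such
solutions, after composition with diffeomorphisms independent of time, we obtain a solution $f$ on $[0,T)$.
It is locally Lipschitz continuous in $L^2$ and satisfies \eqref{energy}. From now on $f$ denotes this solution.

We call $t>0$ regular if $f$ is differentiable in $L^2$ at $t$ and $(f(t),V(t))$ is balanced. At any other time $t>0$ we
define $V(t)$ as a weak limit of $V(t_k)$ along regular times $t_k\uparrow t$. By Lemma \ref{dict}\,(c), the
pair $(f(t),V(t))$ is then balanced for every $t\in(0,T)$.

\section{Singularities and long time behavior of solutions to problem \eqref{P}}\label{S4}

We first recall some known results. For a proper immersion $f$ and $x\in\R^3$, the function
\begin{align}\label{mono}
\gamma_f(x,R):=\int_{f^{-1}(\bB_R(x))}\Big[\frac1{R^2}+\frac{H\ip{f-x}{\nu}}{2R^2}+\frac{H^2}{16}\Big]d\sigma
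\end{align}
is nondecreasing in $R$, and tends to $\pi\,\#f^{-1}(x)$ as $R\to0$ (see \cite{Si} and
\cite[Appendix A]{KS3}). For a closed surface it tends to $\W(f)/4$ as $R\to\infty$. The integrand is at least
$(1/R-|H|/4)^2$. From this and from the Gauss--Bonnet theorem we get, for closed surfaces,
\begin{align}\label{area}
\sigma\big(f^{-1}(\bB_R(x))\big)\le\W(f)R^2,\qquad \int_\Sigma|A|^2d\sigma=4\W(f)-4\pi\chi(\Sigma).
\end{align}

\begin{dfn}{\bf (Graph radius)}
We denote by $\rho(f)$ the supremum of the numbers $r\in(0,1]$ with the following property{\rm :} every
$p\in\Sigma$ has a neighborhood which $f$ maps diffeomorphically onto the graph of a function $u$ over the disc
$\con B_r$ of the tangent plane at $p$, and
\begin{align}\label{rho}
r^{1/2}\|\nabla^2u\|_{L^4(B_r)}\le\ve_0 .
\end{align}
Here $\ve_0$ is a small absolute constant, such that \eqref{rho} implies $|\nabla u|\le1/10$.
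\end{dfn}

By \cite{La} we have $\rho(f)\ge c\min\{1,\|A\|_4^{-2}\}$. Hence $\rho(f(t))$ is bounded below on compact
subintervals of $[0,T)$. If $\rho(f)>r$, then by \eqref{area} the set $f^{-1}(\bB_R(x))$ is covered by at most
$C\W(f)(1+R/r)^2$ discs $U_{r/8}(p)$.

\begin{prop}\label{compact}
Let $f_j:\Sigma\to\R^3$ be immersions with $\sup_j\W(f_j)<\infty$ and $\inf_j\rho(f_j)>0$, and let
$f_j(p_j)$ be bounded. Up to a subsequence, there are a connected surface $\hat\Sigma$, a point
$\hat p\in\hat\Sigma$, a proper $C^1$ immersion $\hat f:\hat\Sigma\to\R^3$, and embeddings $\Phi_j$ into $\Sigma$
of open sets exhausting $\hat\Sigma$, such that $\Phi_j(\hat p)=p_j$ and $f_j\circ\Phi_j\to\hat f$ in $C^1_{loc}$.
If $\hat\Sigma$ is compact, then $\Phi_j$ is a diffeomorphism onto $\Sigma$ for large $j$.
\end{prop}

This is the pointed form of Langer's theorem \cite{La} (see also \cite{Br,KS1}). It follows from the compactness
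theorem for pointed manifolds with uniformly $C^{0,1/2}$ metrics in charts of a fixed size
\cite[Section 11.3]{Pe}, applied to the graph charts, and from the Ascoli--Arzel\`a theorem. The limit is proper
by \eqref{area}. We say that $f_j$ \emph{converges} to $\hat f$ if, in addition, the local graph functions
converge in $W^{2,4}$. This is the case when they are bounded in $W^{3,2}$.

We shall use Bryant's theorem \cite{Bry}: a Willmore sphere in $\R^3$ with energy less than $16\pi$ is round.
Part (a) of the next lemma is the argument of \cite[Section 5]{KS3}.

\begin{lem}\label{rigid}
Let $\hat f$ be a smooth proper Willmore immersion of a connected, oriented, noncompact surface $\hat\Sigma$, with
$\int|A|^2d\sigma<\infty$ and
\[
\Theta:=\limsup_{R\to\infty}\frac{\sigma(\hat f^{-1}(\bB_R))}{\pi R^2}<\infty .
\]
Then $\gamma_{\hat f}(x,R)\to\pi\Theta+\W(\hat f)/4$ as $R\to\infty$. Moreover, $\hat f$ is a plane if
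\begin{enumerate}
\item[{\rm (a)}] $\hat\Sigma$ has genus zero and $4\pi\Theta+\W(\hat f)<8\pi$, or
\item[{\rm (b)}] $\int|A|^2d\sigma<8\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H\in L^2$ and the area grows quadratically, the contribution of the middle term in \eqref{mono} tends to
zero. This gives the first assertion.

(a) By the monotonicity of $\gamma_{\hat f}$, the map $\hat f$ is an embedding. By \cite[Lemma 4.1]{KS3}, if a
properly embedded noncompact Willmore surface has $A\in L^2$ and $\Theta<2$, then $\Theta=1$, and its inversion
about a point not on the surface extends across the image of infinity to a smooth closed Willmore surface, with energy
$\W(\hat f)+4\pi$. In our case this is a sphere with energy less than $8\pi$. It is therefore round, and $\hat f$
is a plane.

(b) By \cite{Wh} and \cite[Section 4.2]{MS}, the integral of the Gauss curvature $K_g$ is a multiple of $4\pi$,
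and it equals $2\pi(\chi(\hat\Sigma)-\Theta)$, where $\Theta\ge1$ is the sum of the multiplicities of the ends.
Since $|K_g|\le|A|^2/2$, this integral vanishes. Thus $\chi(\hat\Sigma)=\Theta=1$ and
$\W(\hat f)=\frac14\int|A|^2d\sigma<2\pi$, so that (a) applies.
\end{proof}

We now prove the basic a priori estimate.

\begin{thm}\label{apriori}
There are $\theta\in(0,1)$ and $C$, depending only on $\W(f_0)$, with the following property.
Let $0\le t_1<t_2<T$ and $t_2-t_1=\theta r^4$, and assume that $\rho(f(t))>r$ on $[t_1,t_2]$. Then, at time $t_2$ and
for every $p\in\Sigma$,
\begin{gather}
r^4\int_{U_{r/8}(p)}V^2\,d\sigma\le C\big(\W(f(t_1))-\W(f(t_2))\big),\label{V-est}\\
{\rm dist}\big(f(p,t_2),f(\Sigma,t_1)\big)\le r .\label{dist}
\end{gather}
Moreover $r\|A(t_2)\|_\infty\le C$, and the graph functions of $f(t_2)/r$ over its tangent planes are bounded by $C$ in
$W^{3,2}(B_{1/32})$.
\end{thm}

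\begin{proof}
We dilate by the factor $4/r$, so that $r$ becomes $4$ and $t_2-t_1$ becomes $\ell=256\,\theta$. Put
$e=\W(f(t_1))-\W(f(t_2))$. Over the disc $\con B_1$ of the tangent plane at $p$, the surface $f(t_2)$ is the graph
of a function $u(t_2)$ with $|u|,|\nabla u|\le1/10$. Since $f$ is continuous in $C^1$, the implicit function
theorem allows us to continue this graph to earlier times, over the same disc, as long as $|u|,|\nabla u|\le1/2$.

At such times the graph lies within geodesic distance $2$ of its center. The assumption on $\rho$ then bounds
the $L^4$ norm of $A$ on the graph, and thus $\|u(t)\|_{2,4}\le C$. By Lemma \ref{dict} and \eqref{energy},
\[
\int_t^{t_2}\|\pd_tu\|_2^2\,ds\le Ce,\qquad \|u(t)-u(t_2)\|_2^2\le C\ell\,\W(f_0).
\]
If $\theta$ is small, interpolation gives $\|u(t)-u(t_2)\|_{C^1}\le1/10$. Hence the graph persists on all of
$[t_1,t_2]$, and \eqref{dist} follows.

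Fix $\eta$ with $\eta=1$ on $B_{3/4}$, and let $0<h<\ell/4$. We apply Lemma \ref{stab} to $u(t)$ and $u(t-h)$.
The function
\[
y_h(t)=\int_{B_1}m(u(t))\,\eta^8\Big(\frac{u(t)-u(t-h)}{h}\Big)^2dx
\]
satisfies $y_h'\le\alpha_h+\beta_hy_h$ on $[t_1+h,t_2]$, where $\alpha_h,\beta_h\ge0$, and the integrals of $y_h$,
$\alpha_h$ and $\beta_h$ are all at most $Ce$. Since $e\le\W(f_0)$, Gronwall's lemma gives
$y_h(t)\le C(y_h(s)+e)$ for $s\le t$. Averaging over $s\in[t_1+\ell/4,t_1+\ell/2]$, we obtain
$y_h(t)\le Ce$ for $t\ge t_1+\ell/2$.

Letting $h\to0$, we bound the integral of $V^2$ over the graph above $B_{3/4}$ by $Ce$, at all regular times in
$[t_1+\ell/2,t_2]$. This gives \eqref{V-est}, by weak lower semicontinuity if $t_2$ is not regular. The remaining
assertions follow from Theorem \ref{reg}, applied to $16f(t_2)/r$.
\end{proof}

\begin{lem}\label{extend}
If $\inf_{t<T}\rho(f(t))>0$, then $T=\infty$.
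\end{lem}

\begin{proof}
Assume that $T<\infty$, and choose $r<\inf_t\rho(f(t))$ with $2\theta r^4<T$. By \eqref{dist} the surfaces stay in a
bounded set. They are thus covered by a bounded number of discs $U_{r/8}(p)$, and by Theorem \ref{apriori} the
norms $\|V(t)\|_2$ and $\|A(t)\|_\infty$ stay bounded as $t\to T$. By Proposition \ref{compact} there are
$t_j\to T$ such that $f(t_j)$ tends in $C^1$, up to diffeomorphisms, to an immersion into $\con\Omega$.
In the chart given by Lemma \ref{chart} for this limit, the pairs $(f(t_j),V(t_j))$ satisfy the assumptions of
Theorem \ref{scheme} with $\Lambda$ independent of $j$. By Theorem \ref{local} the solution extends to
$[0,t_j+T_1]$, with $T_1$ independent of $j$. This contradicts the definition of $T$.
\end{proof}

The next result shows that the obstacle does not act on a blow-up.

\begin{thm}\label{blow-up}
Assume that $\inf_{t<T}\rho(f(t))=0$. Then {\rm (ii)} of Theorem \ref{main-1} holds, with sequences such that
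\begin{align}\label{pick}
\rho(f(t))>r_j/2\quad\text{for all}\quad t\le t_j .
\end{align}
\end{thm}

\begin{proof}
Take $s_j\uparrow T$, and choose $t_j\le s_j$ such that
\[
r_j:=\rho(f(t_j))<2\inf_{t\le s_j}\rho(f(t)).
\]
Then \eqref{pick} holds, $r_j\to0$ and $t_j\to T$. For large $j$ there is a point $p_j$ at which the property
defining $\rho(f(t_j))$ fails for the radius $2r_j$. We set
\[
x_j=f(p_j,t_j),\qquad f_j=\frac{f(t_j)-x_j}{r_j},\qquad V_j=r_j^3V(t_j),\qquad \Omega_j=\frac{\Omega-x_j}{r_j}.
\]
The pair $(f_j,V_j)$ is balanced in $\Omega_j$, with a contact force $\mu_j$.

We apply Theorem \ref{apriori} with $r=r_j/2$ and $t_2=t_j$. Since $\W(f(t))$ has a limit as $t\to T$, the
right-hand side of \eqref{V-est} tends to zero. By a covering argument,
\begin{align}\label{Vj}
\int_{f_j^{-1}(\bB_R)}V_j^2\,d\sigma_j\to0\quad\text{for every}\quad R>0 .
\end{align}
Moreover the graph functions of $f_j$ are bounded in $W^{3,2}$. Up to a subsequence, $f_j$ converges to a proper
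immersion $\hat f$. By \eqref{area}, $\hat f$ has quadratic area growth and $\int|A|^2d\sigma<\infty$.
It is not a plane, since otherwise the property defining $\rho$ would hold at $p_j$ for the radius $2r_j$, for
large $j$.

We claim that
\begin{align}\label{muj}
\mu_j\big(f_j^{-1}(\bB_R)\big)\to0\quad\text{for every}\quad R>0 .
\end{align}
Fix $R$. By \eqref{normal}, the oscillation of the inner normal $n_j$ on $\pd\Omega_j\cap\bB_{2R}$ is at most
$CRr_j$. For large $j$ there is thus a unit vector $e_j$ such that $\ip{n_j}{e_j}\ge1/2$ on this set.
Let $\zeta\in C_c^\infty(\bB_2)$, with $0\le\zeta\le1$ and $\zeta=1$ on $\bB_1$. The field
$\phi=\zeta(f_j/R)\,e_j$ satisfies
\[
|\nabla\phi|\le\frac CR,\qquad |\Delta_g\phi|\le\frac C{R^2}+\frac{C|H|}{R}.
\]
The formula \eqref{var-1} contains only derivatives of $\phi$. Hence, by \eqref{area},
\[
|\W'(f_j)\phi|\le\frac C{R^2}\int_{f_j^{-1}(\bB_{2R})}|H|\,d\sigma_j+\frac CR\int_\Sigma|A|^2d\sigma_j\le\frac CR ,
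\]
with $C$ independent of $j$ and $R$. It follows from \eqref{bal} and \eqref{Vj} that
\[
\limsup_{j\to\infty}\mu_j\big(f_j^{-1}(\bB_R)\big)\le\frac CR .
\]
The left-hand side is nondecreasing in $R$, so that it vanishes. This proves \eqref{muj}.

By \eqref{Vj}, \eqref{muj} and the convergence in $W^{2,4}$, each local graph function $\hat u$ of $\hat f$
satisfies $E'(\hat u)=0$. Moreover $\hat u\in W^{3,2}$, and it is smooth as in the last step of the proof of
Theorem \ref{reg}. Thus $\hat f$ is a Willmore immersion. If $\hat\Sigma$ is compact, then
$\int|A|^2d\sigma\ge2\W(\hat f)\ge8\pi$. Otherwise the same lower bound follows from Lemma \ref{rigid}\,(b).
\end{proof}

It remains to study solutions which come close to a round sphere. Here the contact force is controlled by the
velocity, thanks to the invariance of $\W$ under translations or under dilations.

\begin{lem}\label{sphere}
Let $t_j\to T$, $r_j\in(0,1]$ and $x_j\in\R^3$ be such that $(f(t_j)-x_j)/r_j$ converges to a round sphere $S$.
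Suppose that $t_j\ge r_j^4$, and that $\rho(f(t))\ge c_0r_j$ for $t\le t_j$, with $c_0>0$. Assume that either
\begin{enumerate}
\item[{\rm (a)}] $r_j\to0$, or
\item[{\rm (b)}] $r_j=1$, $x_j=0$, and $\Omega$ is bounded and satisfies \eqref{star}.
\end{enumerate}
Then $\inf_t\rho(f(t))>0$, $T=\infty$, and $f(t)$ converges to a round sphere, exponentially in $W^{2,p}$ for every
$p<\infty$.
\end{lem}

\begin{proof}
We consider normal graphs $f_u$ over $S$, and we first show that, for some $\ve>0$,
\begin{align}\label{Loj}
E(u)-4\pi\le C\|E'(u)\|_{(W^{2,2})^*}^2\quad\text{if}\quad\|u\|_{2,4}<\ve .
\end{align}
By the structure of $E$, the second variation $E''(u)$ is a bounded bilinear form on $W^{2,2}$, which depends
continuously on $u\in W^{2,4}$. If $S$ has radius $R$, then
\[
E''(0)(\vp,\vp)=\frac12\int_S\Delta\vp\,\big(\Delta\vp+2R^{-2}\vp\big)\,dx .
\]
This form is coercive on the $L^2$ orthogonal complement of the space $Z$ of spherical harmonics of degree at most one.
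The round spheres near $S$ form a smooth four-dimensional family of graphs, whose tangent space at $0$ is $Z$.
By the inverse function theorem, for small $u$ there is a small member $w$ of this family such that $\vp=u-w\perp Z$.
We have $E(w)=4\pi$ and $E'(w)=0$. Integrating $E''$ along the segment from $w$ to $u$, we get
\[
E'(u)\vp\ge c\|\vp\|_{2,2}^2,\qquad E(u)-4\pi\le C\|\vp\|_{2,2}^2 ,
\]
and \eqref{Loj} follows.

Consider the rescaled solution $(f(t_j+r_j^4s)-x_j)/r_j$, for large $j$. Let $[0,s_j)$ be the maximal interval on
which it exists and is the graph of a function $u_j(s)$ with $\|u_j(s)\|_{2,4}<\ve$. The graph radius is bounded below
on this interval and at all earlier times, uniformly in $j$. Theorem \ref{apriori} thus gives
\begin{align}\label{uj}
\|u_j(s)\|_{3,2}\le C\quad\text{for}\quad 0\le s<s_j .
\end{align}
Here and below the constants are independent of $j$.

In case (a) there is a constant unit vector $\phi$ such that $\ip{n}{\phi}\ge1/2$ on the rescaled boundary
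near $S$. In case (b) we take $\phi=x_*-f$, so that $\ip{n\circ f}{\phi}\ge c>0$ on the contact set. In both cases
the first variation of $\W$ in the direction $\phi$ vanishes. Hence \eqref{bal} gives, for the rescaled solution,
\[
\mu(\Sigma)\le C\|V\|_2 .
\]
Using \eqref{bal} again, and the embedding $W^{2,2}\subset C^0$, we get
$\|E'(u_j)\|_{(W^{2,2})^*}\le C\|V\|_2$. By \eqref{energy} and \eqref{Loj}, the function
$e_j(s)=E(u_j(s))-4\pi\ge0$ satisfies
\[
e_j'=-\|V\|_2^2,\qquad e_j\le C\|V\|_2^2 .
\]
Therefore $\|V\|_2\le-C(\sqrt{e_j}\,)'$ where $e_j>0$, while $V=0$ a.e. after $e_j$ has vanished. It follows that
\begin{align}\label{decay}
\|u_j(s')-u_j(s)\|_2\le C\sqrt{e_j(s)}\le C\sqrt{e_j(0)}\,\exp(-cs)\quad\text{for}\quad0\le s\le s'<s_j .
\end{align}
Now $e_j(0)\to0$ and $\|u_j(0)\|_{2,4}\to0$. Interpolating between \eqref{uj} and \eqref{decay}, we can fix $j$ such
that $\|u_j(s)\|_{2,4}\le\ve/2$ on $[0,s_j)$. By continuity and maximality, $t_j+r_j^4s_j=T$. Thus
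$\inf_t\rho(f(t))>0$, and $T=\infty$ by Lemma \ref{extend}. By \eqref{uj} and \eqref{decay}, $u_j(s)$ converges
exponentially in every $W^{2,p}$ as $s\to\infty$. The limit has energy $4\pi$, so that it is a round sphere.
\end{proof}

\noindent{\it Proof of Theorem \ref{main-1}.}
The solution $f$ was constructed after Theorem \ref{local}, and it satisfies \eqref{energy}. By the same theorem,
any other solution is a reparametrization of $f$ while both exist. It cannot exist beyond $T$, since then $T$
would be finite and $\rho(f(t))$ would be bounded below on $[0,T)$, against Lemma \ref{extend}.

On compact subintervals of $[0,T)$ the norm $\|V\|_2$ is bounded and $\rho$ is bounded below. The regularity
assertions thus follow from Theorem \ref{reg}. If $\inf_t\rho(f(t))>0$, then (i) holds, by Lemma \ref{extend} and
Theorem \ref{apriori}. Otherwise (ii) holds, by Theorem \ref{blow-up}.
\qed

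\medskip

\noindent{\it Proof of Theorem \ref{main-2}.}
We first prove that $\inf_t\rho(f(t))>0$. If $\W(f(t))$ is constant, then $V=0$ for a.e. $t$, each $f(t)$ is a
reparametrization of $f_0$, and there is nothing to prove. Otherwise
\[
\W_*:=\lim_{t\to T}\W(f(t))<8\pi .
\]
Assume by contradiction that the infimum is zero, and let $f_j\to\hat f$ be the blow-up given by
Theorem \ref{blow-up}.

Suppose that $\hat\Sigma$ is not compact. It has genus zero, since its compact subsets embed in a sphere. The
integrand in \eqref{mono} is nonnegative, so that, for every $R$,
\[
\gamma_{\hat f}(0,R)\le\liminf_{j\to\infty}\gamma_{f_j}(0,R)\le\W_*/4 .
\]
Letting $R\to\infty$, we get $4\pi\Theta+\W(\hat f)<8\pi$. By Lemma \ref{rigid}\,(a), $\hat f$ is a plane, which
is a contradiction.

Suppose that $\hat\Sigma$ is compact. Then $\hat f$ is a Willmore sphere with energy less than $8\pi$, and hence
it is round. By \eqref{pick} we can apply Lemma \ref{sphere}\,(a). It gives $\inf_t\rho(f(t))>0$, which is again
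a contradiction.

Thus $\inf_t\rho(f(t))>0$. As in the proof of Theorem \ref{main-1}, it follows that $T=\infty$ and that the
curvature is bounded.

Let now $\Omega$ be bounded and $t_j\to\infty$. By Theorem \ref{apriori}, with a fixed $r$, we have
$\|V(t_j)\|_2\to0$, and the graph functions of $f(t_j)$ are bounded in $W^{3,2}$. By Proposition \ref{compact} and
Lemma \ref{chart}, a subsequence converges in $W^{2,4}(\Sigma)$, up to diffeomorphisms, to an immersion $f_\infty$.
By Lemma \ref{dict}\,(c), $f_\infty$ is an equilibrium. This proves (i).

Finally assume \eqref{star}. Taking $\phi=x_*-f_\infty$ in \eqref{bal}, we see that the contact force of
$f_\infty$ vanishes. By Theorem \ref{reg}, $f_\infty$ parametrizes a smooth Willmore sphere. Its energy is less
than $16\pi$, so that it is round, and (ii) follows from Lemma \ref{sphere}\,(b).
\qed

\begin{rem}\label{rem-sharp}\rm
The constant $8\pi$ is optimal. Blatt \cite{Bl} constructed immersed spheres of revolution, with energy
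arbitrarily close to $8\pi$, which cannot be deformed into a round sphere through immersed spheres of revolution.
Take such an $f_0$, with energy less than $16\pi$, and let $\Omega$ be a ball centered on its axis and containing
it. The charts of Lemma \ref{chart} can be chosen rotationally invariant, so that the flow preserves the symmetry.
If $\inf_t\rho(f(t))$ were positive, the last two paragraphs of the proof above would give convergence to a round
sphere. Hence (ii) of Theorem \ref{main-1} occurs, in finite or infinite time, and the curvature is unbounded.

The condition \eqref{star} cannot be omitted. Let $f_0$ be an ellipsoid which is not round, with
$\W(f_0)<8\pi$, and let $\Omega$ be a thin tubular neighborhood of it. No round sphere is homotopic to $f_0$ in
$\con\Omega$. The limits in Theorem \ref{main-2}\,(i) are then equilibria which are not round, and by Bryant's
theorem their contact force is not zero.
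\end{rem}

\end{document}
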